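\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\fH}{\mathfrak{H}}

\begin{document}
\title[Finite rank extremizers and scattering]{Finite rank extremizers for the kinetic energy inequality and scattering for the system of nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in every dimension and for every non-endpoint exponent, each extremizer for the kinetic energy inequality is a projection of finite rank. In dimensions $d\ge3$, we prove that the rank is one on an explicit interval of exponents ending at the Sobolev exponent. This gives the sharp constant and the uniqueness of the extremizer on that interval. At the other end of the range, the rank tends to infinity. We also prove that the global solutions found by Hong, Kwon and Yoon for the infinite system of focusing cubic Schr\"odinger equations scatter, and that their threshold is sharp.
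\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setup of the problem}
Let $\{\phi_j\}_{j=1}^\infty$ be mutually orthogonal wave functions on $\R^3$, with $\|\phi_j\|_{L^2}\le1$, which evolve by
\begin{equation}\label{CNLS}
i\partial_t\phi_j+\Delta\phi_j+\rho\phi_j=0,\qquad \rho=\sum_{j=1}^\infty|\phi_j|^2 .
\end{equation}
Then $\gamma=\sum|\phi_j\rangle\langle\phi_j|$ satisfies $0\le\gamma\le1$ and has density $\rho_\gamma=\rho$, and
\begin{equation}\label{CNLS'}
i\partial_t\gamma=[-\Delta-\rho_\gamma,\gamma].
\end{equation}
This equation is locally well-posed in the norm $\|\gamma\|_{\fH^1}=\Tr|\langle\nabla\rangle\gamma\langle\nabla\rangle|$. It conserves the spectrum of $\gamma$ and the energy
\[
\E(\gamma)=\frac12T(\gamma)-\frac14\int_{\R^3}\rho_\gamma^2\,dx,\qquad T(\gamma):=\Tr\sqrt{-\Delta}\,\gamma\sqrt{-\Delta}.
\]

Hong, Kwon and Yoon \cite{HKY} found that the dynamics is governed by the \emph{kinetic energy inequality}, which we state on $\R^d$. Let $\D$ be the set of self-adjoint operators on $L^2(\R^d)$ with $0\le\gamma\le1$ and $T(\gamma)<\infty$. Suppose that
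\begin{equation}\label{range}
q_0:=1+\tfrac2d<q<\infty\quad\text{if }d=1,2,\qquad q_0<q<\tfrac{d}{d-2}\quad\text{if }d\ge3,
\end{equation}
and set
\begin{equation}\label{par}
p=\tfrac{q}{q-1},\qquad\theta=\tfrac d{2p}\in(0,1),\qquad\kappa=p-\tfrac d2\in(0,1),\qquad s=q\theta=\tfrac d2(q-1)>1 .
\end{equation}
The inequality, with its optimal constant $C_{KE}$, reads
\begin{equation}\label{KE}
\|\rho_\gamma\|_{L^q(\R^d)}\le C_{KE}\,T(\gamma)^\theta,\qquad\gamma\in\D .
\end{equation}
An \emph{extremizer} is a non-zero $\Q\in\D$ giving equality. Since $s>1$, exactly one unitary dilation of $\Q$ satisfies $T(\Q)=\theta\int\rho_\Q^q$, and we call it \emph{normalized}. The following is known.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{HKY}}]\label{HKYthm}
\
\begin{enumerate}
\item Under \eqref{range}, a normalized extremizer $\Q$ exists. It is the projection onto the negative spectrum of $-\Delta-\rho_\Q^{q-1}$, plus possibly an operator acting on the kernel. If $d\ge3$ and $q>\frac{d^2+2d+4}{d^2}$, then there are finitely many negative eigenvalues and $\Tr\Q<\infty$.
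\item Let $(d,q)=(3,2)$, and let $0\le\gamma_0\in\fH^1$ satisfy $\|\gamma_0\|_{\rm op}=1$ and $\E(\gamma_0)<\E(\Q)$. If $T(\gamma_0)<T(\Q)$, the solution to \eqref{CNLS'} is global. If $T(\gamma_0)>T(\Q)$ and $\int|x|^2\rho_{\gamma_0}<\infty$, it blows up in finite time.
\end{enumerate}
\end{theorem}

This theorem does not identify $\Q$ or $C_{KE}$ for any exponent. In the cubic case $q=2<\frac{19}9$, it does not tell whether $\Q$ lies in the solution space $\fH^1$. Nor does it describe the asymptotics of the global solutions. These are the questions we take up.

\subsection{Extremizers for the kinetic energy inequality}
Our first result removes the zero modes and the restriction on $(d,q)$ from Theorem \ref{HKYthm} (1), and it applies to all extremizers.

\begin{theorem}[Finite rank of extremizers]\label{main1}
Assume \eqref{range}. Let $\Q$ be any normalized extremizer for \eqref{KE}, and let $H=-\Delta-\rho_\Q^{q-1}$.
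\begin{enumerate}
\item (Structure) $\operatorname{Ker}H=\{0\}$ and $\Q=\mathbf 1_{(-\infty,0)}(H)$.
\item (Finite rank) The rank $N$ of $\Q$ is finite. The eigenfunctions spanning its range belong to $H^2(\R^d)$ and decay exponentially.
\item (Cubic case) If $(d,q)=(3,2)$, then $N\le7$.
\item (Growth of the rank) If $d\ge3$, the least rank of an extremizer tends to infinity as $q\searrow1+\frac2d$.
\end{enumerate}
\end{theorem}

In the upper part of the range \eqref{range}, we solve the variational problem completely. Let $Q$ be the positive radial $H^1$-solution to $-\Delta Q+Q=Q^{2q-1}$, and put
\[
q_*(3)=\frac73,\qquad q_*(4)=\frac{16}9,\qquad q_*(d)=\frac{d^2+2d+4}{d^2}\quad(d\ge5).
\]

\begin{theorem}[Sharp constant and uniqueness]\label{main2}
Suppose that $d\ge3$ and $q_*(d)\le q<\frac d{d-2}$. Then the extremizers for \eqref{KE} are exactly the rank-one projections onto the functions $Q(\lambda(\cdot-a))$, where $\lambda>0$ and $a\in\R^d$. Moreover,
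\begin{equation}\label{const}
C_{KE}^{\,q}=\theta^{-s}(1-\theta)^{s-1}\|Q\|_{L^2}^{-2(q-1)} .
\end{equation}
\end{theorem}

Thus $C_{KE}$ coincides with its one-particle (Gagliardo--Nirenberg) value. For $d\ge5$, this covers every exponent for which summability of $\Q$ was obtained in \cite{HKY}. For $d=3$, it covers the upper half of the interval $(\frac53,3)$. By Theorem \ref{main1} (4), some lower bound on $q$ is necessary.

In dual form, Theorem \ref{main2} says that Keller's sharp bound on the lowest eigenvalue \cite{Ke,LT} also holds for the sum of all negative eigenvalues.

\begin{corollary}[Sharp bound on the eigenvalue sum]\label{cor}
Let $(d,q)$ be as in Theorem \ref{main2}. For $0\le U\in L^{\kappa+d/2}(\R^d)$, the negative eigenvalues $\lambda_j$ of $-\Delta-U$ satisfy
\begin{equation}\label{dual}
\Big(\sum_j|\lambda_j|\Big)^{\kappa}\le L^{(1)}_{\kappa,d}\int_{\R^d}U^{\kappa+\frac d2}\,dx,\qquad L^{(1)}_{\kappa,d}:=\|Q\|_{L^{2q}}^{-2q},
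\end{equation}
with equality for $U=Q^{2q-2}$.
\end{corollary}

The closest work after \cite{HKY} is that of Frank, Gontier and Lewin \cite{FGL1,FGL2} on the usual Lieb--Thirring inequality, which has $\sum|\lambda_j|^\kappa$ on the left. The two problems are compared in an appendix of \cite{FGL1}. These authors show that for $\kappa>\max\{0,2-\frac d2\}$ the Lieb--Thirring constant is strictly larger than $L^{(1)}_{\kappa,d}$, and is not attained by any potential with finitely many bound states. Hence, for $d\ge4$, \eqref{dual} cannot be deduced from the sharp Lieb--Thirring inequality with exponent $\kappa$, and Theorem \ref{main1} shows that \eqref{KE} behaves in the opposite way. When $d=1$, the preprint \cite{OAI} identifies the Lieb--Thirring constant with $L^{(1)}_{\kappa,1}$ for $\frac12<\kappa<\frac32$, which implies that extremizers for \eqref{KE} have rank one. We do not use that result.

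Let us describe the proofs. As in \cite[Section 5]{HKY}, we pass to a linear minimization problem. The new observation at this step is that all its minimizers have the same kinetic energy, which excludes zero modes. Next, we apply \eqref{KE} to the part of $\Q$ outside a large ball. Since $s>1$, this gives a self-improving estimate, and the resulting decay of $\rho_\Q^{q-1}$ leaves room for only finitely many bound states. For Theorem \ref{main2}, we show that $\rho_\Q^{q-1}$ is too small in $L^{d/2}$ to support two nodal domains. The nodal domain argument is classical; see \cite{GGM,AH,FGL2}. The required smallness comes from the Lieb--Thirring inequality at the endpoint $q_0$.

\begin{remark}
The values of $q_*(d)$ and the number $7$ rely on the recent constant of Read and Schulz \cite{RS}; see \eqref{K}. With any positive constant in its place, the proof of Theorem \ref{main2} still gives some interval ending at $\frac d{d-2}$. No other statement depends on the value of this constant.
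\end{remark}

\begin{remark}
We expect the rank to be one also for $(d,q)=(3,2)$, but we have not proved this; Theorem \ref{main1} (3) is the best we obtain there. We do not claim that $q_*(d)$ is optimal, and we do not determine the rank when $d=2$.
\end{remark}

\subsection{Scattering below the threshold}
Returning to $(d,q)=(3,2)$, we strengthen the global part of Theorem \ref{HKYthm} (2) to scattering.

\begin{theorem}[Scattering and sharpness of the threshold]\label{main3}
Let $\Q$ be a normalized extremizer for $(d,q)=(3,2)$.
\begin{enumerate}
\item (Scattering) Suppose that $\gamma_0\in\fH^1$, $0\le\gamma_0\le1$, $\E(\gamma_0)<\E(\Q)$ and $T(\gamma_0)<T(\Q)$. Then the solution to \eqref{CNLS'} is global, and there exist $\gamma_\pm\in\fH^1$ such that
\[
\lim_{t\to\pm\infty}\big\|\gamma(t)-e^{it\Delta}\gamma_\pm e^{-it\Delta}\big\|_{\fH^1}=0 .
\]
\item (Sharpness) $\Q$ is a stationary solution in $\fH^1$. The solution whose initial kernel is $\lambda^3\Q(\lambda x,\lambda x')$ scatters if $0<\lambda<1$, and blows up in finite time if $\lambda>1$.
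\end{enumerate}
\end{theorem}

For one particle, scattering below the ground state is due to Duyckaerts, Holmer and Roudenko \cite{DHR}. It was extended to finite systems in \cite{MT}, and an infinite system in two dimensions is treated in \cite{CGHY}. The thresholds in those papers involve the total mass, whereas Theorem \ref{main3} allows $\Tr\gamma_0$ to be arbitrarily large. We use the interaction Morawetz argument of Dodson and Murphy \cite{DM}. It adapts to \eqref{CNLS'} because cut-offs and Galilean boosts preserve the condition $0\le\gamma\le1$. The last steps follow the classical decay argument of \cite{LS,GV}.

\subsection{Organization of the paper}
Section \ref{s2} collects the known inequalities that we need. Sections \ref{s3} and \ref{s4} contain the proof of Theorem \ref{main1}. We determine the sharp constant in Section \ref{s5} and prove scattering in Section \ref{s6}.

\subsection{Notations}
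We write $n=\frac d2$, and $B_R$ for the ball of radius $R$ centered at the origin. Integrals without a domain are over the whole space. In Sections \ref{s3}--\ref{s5}, $\Q$ is a normalized extremizer and
\[
\rho=\rho_\Q,\qquad V=\rho^{q-1},\qquad H=-\Delta-V,\qquad T_*=T(\Q),\qquad W=C_{KE}^q .
\]

\section{Preliminaries}\label{s2}

\subsection{The class $\D$}
Every $\gamma\in\D$ is a strongly convergent sum $\sum|f_j\rangle\langle f_j|$ with $f_j\in H^1$. For instance, one may take $f_j=\gamma^{1/2}e_j$ for an orthonormal basis $\{e_j\}$. For any such representation,
\[
T(\gamma)=\sum\|\nabla f_j\|_{L^2}^2,\qquad\rho_\gamma=\sum|f_j|^2 .
\]
The normalization $T_*=\theta\int\rho^q$ and the equality $\int\rho^q=WT_*^s$ give
\begin{equation}\label{TW}
T_*^{s-1}=(\theta W)^{-1}.
\end{equation}
The function $f=G^{-1/2}e^{-|x|}$, where $G:=\int e^{-2|x|}dx=2^{-d}d!\,|B_1|$, satisfies $\|f\|_{L^2}=\|\nabla f\|_{L^2}=1$. Testing \eqref{KE} with $|f\rangle\langle f|$, we get $W\ge G^{1-q}q^{-d}$. Since $(s-1)(p-1)=1-\kappa$, it follows that
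\begin{equation}\label{trial}
T_*^{1-\kappa}\le G\,(q^d/\theta)^{p-1}.
\end{equation}

\subsection{Known inequalities}
Read and Schulz \cite{RS} proved that the Lieb--Thirring constant for the sum of eigenvalues is at most $2/\sqrt3$ times the semiclassical one, in every dimension. By the standard duality \cite{LT,FLW}, this is the inequality
\begin{equation}\label{K}
K\int\rho_\gamma^{q_0}\le T(\gamma)\quad(\gamma\in\D),\qquad K^n:=\frac{\sqrt3}2\Big(\frac n{n+1}\Big)^n\frac{(2\pi)^d}{|B_1|}.
\end{equation}
For $d\ge3$, the sharp Sobolev inequality \cite{Ta} is
\begin{equation}\label{S}
S\|f\|_{L^{2d/(d-2)}}^2\le\|\nabla f\|_{L^2}^2,\qquad S^n:=\big(n(n-1)\big)^n\frac{2(2\pi)^d}{d!\,|B_1|}.
\end{equation}
For $d=3$ and $U\ge0$, Lieb's form of the Cwikel--Lieb--Rozenblum bound \cite{Li,FLW} states that $-\Delta-U$ has at most $0.117\int U^{3/2}$ negative eigenvalues.

Finally, let $W_{q_0}$ be the supremum of $\int\rho_\gamma^{q_0}/T(\gamma)$ over $\D\setminus\{0\}$, and let $W_{q_0}^{(N)}$ be the same supremum over operators of rank at most $N$. By \cite[Theorem 6 (iii)]{FGL1},
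\begin{equation}\label{FGL}
W^{(N)}_{q_0}<W_{q_0}\qquad\text{for all }N\in\mathbb N\text{ and }d\ge3 .
\end{equation}

\section{Structure of an extremizer: Proof of Theorem \ref{main1} (1)}\label{s3}

We have $V\in L^p$ with $p>\max\{1,n\}$. Hence $H$ is defined by its quadratic form on $H^1$, and its essential spectrum is $[0,\infty)$. Let $-\mu_1\le-\mu_2\le\cdots$ be its negative eigenvalues, with real orthonormal eigenfunctions $\phi_k$, and let $\Pi=\sum|\phi_k\rangle\langle\phi_k|$. Define
\[
\I(\gamma)=T(\gamma)-\int V\rho_\gamma,\qquad\gamma\in\D .
\]

\begin{lemma}\label{lin}
$\Q$ minimizes $\I$ on $\D$, and every minimizer $\gamma$ satisfies $T(\gamma)=T_*$.
\end{lemma}

\begin{proof}
Let $t=T(\gamma)/T_*$. By \eqref{KE}, $\|\rho_\gamma\|_{L^q}\le t^\theta\|\rho\|_{L^q}$. Moreover, $\|V\|_{L^p}\|\rho\|_{L^q}=\int\rho^q=T_*/\theta$. H\"older's inequality now gives
\[
\I(\gamma)\ge T_*\Big(t-\frac{t^\theta}\theta\Big)\ge T_*\Big(1-\frac1\theta\Big)=\I(\Q),
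\]
and the second inequality is strict unless $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (1)]
Comparing $\Q$ with the finite sums $\sum_{k\le m}|\phi_k\rangle\langle\phi_k|$, we get $-\infty<\I(\Q)\le-\sum\mu_k$. Write $\Q=\sum|f_j\rangle\langle f_j|$, and let $H_+$ be the positive part of $H$. By the spectral theorem,
\[
\I(\Q)+\sum_k\mu_k=\sum_j\|H_+^{1/2}f_j\|_{L^2}^2+\sum_k\mu_k\big(1-\langle\phi_k,\Q\phi_k\rangle\big).
\]
The left side is non-positive and each term on the right is non-negative, so all of them vanish. Thus $\Q\phi_k=\phi_k$ for all $k$, and the range of $\Q$ lies in that of $\mathbf 1_{(-\infty,0]}(H)$. In other words,
\[
\Pi\le\Q\le\Pi+\mathbf 1_{\{0\}}(H).
\]
In particular, $\Pi\in\D$, and $\Pi$ is a minimizer because $\I(\Pi)=-\sum\mu_k=\I(\Q)$.

Suppose that $f\in\operatorname{Ker}H$ and $\|f\|_{L^2}=1$. Then $\Pi+|f\rangle\langle f|$ belongs to $\D$ and is another minimizer. Lemma \ref{lin} gives $T(\Pi)=T(\Pi)+\|\nabla f\|_{L^2}^2$, which is impossible. Therefore $\operatorname{Ker}H=\{0\}$ and $\Q=\Pi$.
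\end{proof}

\section{The rank of an extremizer: Proof of Theorem \ref{main1} (2)--(4)}\label{s4}

The key step is a decay estimate for the density.

\begin{lemma}[Decay of the density]\label{tail}
For $R\ge1$, we have $\int_{|x|>R}\rho^q\lesssim R^{-2s}$.
\end{lemma}

\begin{proof}
Let $\chi_R(x)=\min\{1,(2|x|/R-1)_+\}$ and $\Theta(R)=\sum_k\|\nabla(\chi_R\phi_k)\|_{L^2}^2$. Testing the equation $H\phi_k=-\mu_k\phi_k$ with $\chi_{2R}^2\phi_k$, we obtain
\[
\|\nabla(\chi_{2R}\phi_k)\|_{L^2}^2=\int(V-\mu_k)\chi_{2R}^2\phi_k^2+\int|\nabla\chi_{2R}|^2\phi_k^2 .
\]
We drop $\mu_k$, sum over $k$, and apply H\"older's inequality on the annulus $R<|x|<2R$. Since $d(1-1/q_0)=2/q_0$, this yields
\begin{equation}\label{cacc}
\Theta(2R)\le\int_{|x|>R}\rho^q+CR^{-2+2/q_0}\Big(\int_{|x|>R}\rho^{q_0}\Big)^{1/q_0}.
\end{equation}
As $\rho\in L^q\cap L^{q_0}$, we see that $\Theta(R)$ is finite and tends to zero as $R\to\infty$.

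The operator $\chi_R\Q\chi_R$ belongs to $\D$, with kinetic energy $\Theta(R)$ and density $\chi_R^2\rho$. By \eqref{KE} and \eqref{K},
\begin{equation}\label{ext}
\int_{|x|>R}\rho^q\le W\Theta(R)^s,\qquad\int_{|x|>R}\rho^{q_0}\le K^{-1}\Theta(R).
\end{equation}
Inserting these bounds in \eqref{cacc}, we find that $y(R)=R^2\Theta(R)$ obeys
\[
y(2R)\le4W\Theta(R)^{s-1}y(R)+Cy(R)^{1/q_0}.
\]
Since $s>1$ and $q_0>1$, this implies $y(2R)\le\frac12y(R)+C'$ for large $R$. Hence $y$ is bounded along the powers of two, and the first bound in \eqref{ext} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (2)]
For $f\in H^1$, set $\|f\|_*^2=\|\nabla f\|_{L^2}^2+\|f\|_{L^2(B_1)}^2$. Then
\begin{equation}\label{hardy}
\|f\|_{L^2(B_R)}^2\lesssim R^2\log R\,\|f\|_*^2,\qquad R\ge2 .
\end{equation}
For $d\ge3$, this follows from Hardy's inequality. For $d=1,2$, it follows by integrating
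\[
|f(r\omega)|^2\le2|f(r_0\omega)|^2+2\int_{1/2}^r\tau^{1-d}d\tau\int_{1/2}^r|\nabla f(\tau\omega)|^2\tau^{d-1}d\tau
\]
over $|\omega|=1$, $r_0\in(\frac12,1)$ and $r\in(1,R)$, the last with the weight $r^{d-1}$.

By \eqref{hardy} and the rescaled Sobolev inequality on $B_{2R}$,
\[
\|f\|_{L^{2q}(B_{2R})}^2\lesssim R^{2\kappa/p}\big(\|\nabla f\|_{L^2}^2+R^{-2}\|f\|_{L^2(B_{2R})}^2\big)\lesssim R^{2\kappa/p}\log R\,\|f\|_*^2 .
\]
Since $V^p=\rho^q$, Lemma \ref{tail} gives
\[
\int_{R<|x|<2R}V|f|^2\lesssim R^{-2(s-\kappa)/p}\log R\,\|f\|_*^2 .
\]
As $s>1>\kappa$, the right side is summable over dyadic $R$. Hence there is a ball $B\supset B_2$ such that $\int_{B^c}V|f|^2\le\frac12\|f\|_*^2$ for all $f\in H^1$.

Now let $f$ be a finite linear combination of the $\phi_k$. Then $\|\nabla f\|_{L^2}^2\le\int V|f|^2$, and so
\[
\|f\|_{H^1(B)}^2\lesssim\|f\|_*^2\le2\int_BV|f|^2+2\|f\|_{L^2(B_1)}^2\lesssim\|f\|_{L^{2q}(B)}^2 .
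\]
Thus restriction to $B$ is injective on the span of the $\phi_k$, and the norms of $H^1(B)$ and $L^{2q}(B)$ are equivalent on its image. The embedding $H^1(B)\subset L^{2q}(B)$ is compact, so this span is finite dimensional.

Finally, $V$ is in the Kato class and each $-\mu_k$ lies below the essential spectrum. Therefore each $\phi_k$ is bounded and decays exponentially \cite[Sections B.1 and C.3]{Si}. Since $N<\infty$, the potential $V$ is bounded, and $\phi_k\in H^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (3)]
Here $V=\rho$ and $\int\rho=N<\infty$. By Lieb's bound, H\"older's inequality and \eqref{K},
\[
N\le0.117\int\rho^{3/2}\le0.117\,N^{1/4}(T_*/K)^{3/4}.
\]
We have $K>8.28$, and \eqref{trial} gives $T_*\le(32\pi/3)^2<1123$. Hence $N\le0.117^{4/3}\cdot1123/8.28<7.8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (4)]
Write $W_q$ for $W$. Suppose that $q_k\searrow q_0$ and that there are extremizers $\gamma_k$ of rank at most $N$ for the exponents $q_k$. After a dilation, $T(\gamma_k)=1$. Write $q_k=(1-t_k)q_0+t_kq_1$, so that $t_k\to0$. By H\"older's inequality,
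\[
W_{q_k}=\int\rho_{\gamma_k}^{q_k}\le\big(W^{(N)}_{q_0}\big)^{1-t_k}W_{q_1}^{t_k}\to W^{(N)}_{q_0}.
\]
On the other hand, if $\gamma\in\D$ and $T(\gamma)=1$, then Fatou's lemma gives $\int\rho_\gamma^{q_0}\le\liminf W_{q_k}$. Thus $W_{q_0}\le W_{q_0}^{(N)}$, contrary to \eqref{FGL}.
\end{proof}

\section{The sharp constant: Proof of Theorem \ref{main2}}\label{s5}

Throughout this section, $d\ge3$. The hypothesis on $q$ is equivalent to $0<\kappa\le\kappa_*$, where
\[
\kappa_*=\tfrac14\quad(d=3),\qquad\kappa_*=\tfrac27\quad(d=4),\qquad\kappa_*=\tfrac1{n+1}\quad(d\ge5).
\]
In all cases, $\kappa_*\le\min\{\frac13,\frac1{n+1}\}$. We compare a lower and an upper bound for $\int V^n$.

\begin{lemma}[Two nodal domains]\label{nodal}
If $N\ge2$, then $\int V^n\ge2S^n$.
\end{lemma}

\begin{proof}
The ground state $\phi_1$ has a strict sign, so $\phi_2$ changes sign. Let $f$ be its positive or its negative part. Testing the eigenvalue equation with $f$ and using \eqref{S}, we get
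\[
S\|f\|_{L^{2d/(d-2)}}^2\le\|\nabla f\|_{L^2}^2\le\int Vf^2\le\Big(\int_{\{f>0\}}V^n\Big)^{1/n}\|f\|_{L^{2d/(d-2)}}^2 .
\]
The two sets $\{f>0\}$ are disjoint, and each contributes at least $S^n$.
\end{proof}

\begin{lemma}[Size of the potential]\label{size}
If $0<\kappa\le\kappa_*$, then $\int V^n<2S^n$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Reduction to an explicit function.}
We have $V^n=\rho^s$ and $s=(1-\alpha)q+\alpha q_0$, where $\alpha=\frac{n\kappa}{1-\kappa}\in(0,1]$. By H\"older's inequality, the normalization and \eqref{K},
\[
\int V^n\le(T_*/\theta)^{1-\alpha}(T_*/K)^\alpha .
\]
We insert \eqref{trial} and use $1/\theta=p/n$ with $p=n+\kappa$. This gives
\[
(1-\kappa)\log\frac{\int V^n}{2S^n}\le F(\kappa):=F_+(\kappa)-F_-(\kappa),
\]
where
\begin{align*}
F_+(\kappa)&=\log G+d(p-1)\log\frac p{p-1}+n(1-\kappa)\log\frac pn,\\
F_-(\kappa)&=\kappa\log K^n+(1-\kappa)\log(2S^n).
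\end{align*}
It suffices to show that $F<0$ on $[0,\kappa_*]$.

\medskip\noindent\textbf{Step 2. Monotonicity.}
Differentiating, we find
\[
F'(\kappa)=d\Big[\log\frac p{p-1}-\frac1p\Big]+\Big[\frac{n(1-\kappa)}p-n\log\frac pn\Big]+\log\frac{2S^n}{K^n}.
\]
The first bracket is positive. The second is at least $\frac9{11}\cdot\frac23-\kappa>0$, since $\kappa\le\frac13$ and $n\ge\frac32$. By \eqref{K} and \eqref{S},
\[
\frac{2S^n}{K^n}=\frac8{\sqrt3}\,\frac{(n^2-1)^n}{d!}.
\]
For $d=3$, this exceeds $1.07$. For $d\ge4$, we use $(n^2-1)^n\ge n^d/2$ and $d!\le e\sqrt d\,(d/e)^d$ to bound it below by $\frac4{e\sqrt{3d}}(e/2)^d>1$. So $F$ is increasing, and it remains to check that $F(\kappa_*)<0$.

\medskip\noindent\textbf{Step 3. Dimensions $3$, $4$ and $5$.}
Direct evaluation gives the following values, rounded to five decimals.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
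d&G&K^n&2S^n&F_+(\kappa_*)&F_-(\kappa_*)\\\hline
3&\pi&27\cdot5^{-3/2}\pi^2&\frac12\,3^{3/2}\pi^2&3.22457&3.22596\\
4&\frac34\pi^2&\frac{64}9\sqrt3\,\pi^2&\frac{64}3\pi^2&5.15155&5.19279\\
5&2\pi^2&30\sqrt3\,(\frac57)^{5/2}\pi^3&2(\frac{15}4)^{5/2}\pi^3&7.14625&7.17795
\end{array}
\]
In the closest case $d=3$, the exact value is $e^{8F(1/4)}=5^3\,7^{27}/(2^3\,3^{42}\pi^8)<0.99$.

\medskip\noindent\textbf{Step 4. Dimensions $d\ge6$.}
Let $x=1/n\le\frac13$. At $\kappa=\kappa_*$, we have $q=1+x+x^2$ and $p/n=q/(1+x)$, so that
\[
(1+x)F(\kappa_*)=\log\frac G{2S^n}+x\log\frac G{K^n}+2n^2\log q+n\log\frac q{1+x}.
\]
Recall that $|B_1|=\pi^n/\Gamma(n+1)$, and that $\Gamma(t+1)=\sqrt{2\pi t}\,(t/e)^te^{r(t)}$ with $r$ positive and decreasing. It follows that
\begin{align*}
\frac G{S^n}&=\frac{(d!)^2}{2\cdot16^n\,\Gamma(n+1)^2\,(n(n-1))^n}\le e^{-2n}(1-x)^{-n},\\
\frac G{K^n}&=\frac2{\sqrt3}\,\frac{(1+x)^n\,d!}{16^n\,\Gamma(n+1)^2}\le\sqrt{\frac{4x}{3\pi}}\Big(\frac{1+x}4\Big)^n .
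\end{align*}
For $0<x\le\frac13$, we have the elementary bounds
\begin{align*}
2n^2\log q-2n&\le1-\tfrac43x+\tfrac12x^2+\tfrac25x^3,& -n\log(1-x)&\le1+\tfrac12x+\tfrac12x^2,\\
n\log\tfrac q{1+x}&\le\tfrac x{1+x}\le x-\tfrac34x^2,&\log(1+x)&\le x-\tfrac12x^2+\tfrac13x^3 .
\end{align*}
The first comes from the power series of $\log q=\log(1-x^3)-\log(1-x)$, whose terms of order six and higher have non-positive sums in consecutive groups of three. The four right sides add up to $2+\frac76x-\frac14x^2+\frac{11}{15}x^3\le2+\frac76x$. Therefore
\[
(1+x)F(\kappa_*)\le2-\log8+x\Big(\frac76+\frac12\log\frac{4x}{3\pi}\Big)\le-0.079+\frac{0.19}3<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{main1} (1) and Lemmas \ref{nodal} and \ref{size}, every normalized extremizer has the form $|\phi\rangle\langle\phi|$, where $\phi>0$, $\|\phi\|_{L^2}=1$ and $-\Delta\phi+\mu\phi=\phi^{2q-1}$ with $\mu>0$. By the symmetry and uniqueness of positive decaying solutions \cite{GNN,Kw},
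\[
\phi(x)=\mu^{\frac1{2(q-1)}}Q(\sqrt\mu\,(x-a))
\]
for some $a\in\R^d$. An extremizer exists by Theorem \ref{HKYthm} (1), and \eqref{KE} is invariant under translations and dilations. This proves the classification.

The condition $\|\phi\|_{L^2}=1$ gives $\mu^{1-\kappa}=\|Q\|_{L^2}^2$. The equation gives $T_*+\mu=T_*/\theta$, that is, $T_*=\frac\theta{1-\theta}\mu$. Now \eqref{const} follows from \eqref{TW}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\gamma$ be the projection onto the first $m$ eigenfunctions of $-\Delta-U$. By \eqref{KE},
\[
\sum_{j\le m}|\lambda_j|=\int U\rho_\gamma-T(\gamma)\le\sup_{t\ge0}\big(C_{KE}\|U\|_{L^p}t^\theta-t\big)=c\Big(\int U^p\Big)^{1/\kappa},
\]
where $c$ depends only on $d$ and $q$. The proof of Lemma \ref{lin} shows that equality holds for $U=V$ and $m=1$. In that case the left side is $\mu$, and $\int V^p=\mu^\kappa\int Q^{2q}$. Hence $c^\kappa=\|Q\|_{L^{2q}}^{-2q}$. Equality for $U=Q^{2q-2}$ follows by scaling.
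\end{proof}

\section{Scattering: Proof of Theorem \ref{main3}}\label{s6}

\subsection{Local theory and coercivity}
Let $(d,q)=(3,2)$ and $T_*=T(\Q)$. Then $\E(\Q)=T_*/6$, and by \eqref{TW} the inequality \eqref{KE} reads
\begin{equation}\label{KE3}
\frac34\int\rho_\gamma^2\le T_*^{-1/2}\,T(\gamma)^{3/2},\qquad\gamma\in\D .
\end{equation}
Let $\gamma_0$ be as in Theorem \ref{main3} (1). We regard the solution $\Phi=\{\phi_j\}$ to \eqref{CNLS} as an $\ell^2$-valued function, and from now on $\rho=|\Phi|^2$. By \cite[Section 7.1]{HKY}, $\Phi$ is continuous in $H^1$, lies in $L^2_tW^{1,6}_x$ on compact time intervals, and can be continued as long as $T(\gamma(t))$ is bounded. The total mass and the energy are conserved, and $\gamma(t)\in\D$.

With $w=(T(\gamma(t))/T_*)^{1/2}$, the inequality \eqref{KE3} gives
\[
\tfrac12w^2-\tfrac13w^3\le\E(\gamma_0)/T_*<\tfrac16 .
\]
By continuity, there is $\delta\in(0,\frac12)$ such that $w\le1-2\delta$ at all times. Hence $\Phi$ is global and bounded in $H^1$. Implicit constants below may depend on this bound and on $\delta$. We also note that, by \eqref{KE3},
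\begin{equation}\label{coer}
4T(\tilde\gamma)-3\int\rho_{\tilde\gamma}^2\ge3\delta\int\rho_{\tilde\gamma}^2\qquad\text{if }\tilde\gamma\in\D\text{ and }T(\tilde\gamma)\le(1-\delta)^2T_* .
\end{equation}

\subsection{Interaction Morawetz estimate}
Put $y(t)=\|\Phi(t)\|_{L^4}$.

\begin{lemma}[Decay on average]\label{mor}
As $L\to\infty$, we have $\sup_{t_0}\frac1L\int_{t_0}^{t_0+L}y(t)\,dt\to0$.
\end{lemma}

\begin{proof}
\textbf{Step 1. The Morawetz identity.}
Fix $0<\epsilon<\frac14$. Let $\chi$ be smooth, radial and non-increasing, equal to $1$ on $B_{1-\epsilon}$ and to $0$ outside $B_1$. Define
\[
\varphi=\frac{\chi^2*\chi^2}{|B_1|},\qquad\varphi_1=\frac{\chi^2*\chi^4}{|B_1|},\qquad\psi(x)=\int_0^1\varphi(\tau x)\,d\tau .
\]
Then $0\le\varphi-\varphi_1\le3\epsilon$, and $\varphi_1\ge\frac18$ on $B_{1/4}$. Moreover, $\psi\le\min\{1,2/|x|\}$ and $\psi-\varphi=-x\cdot\nabla\psi\ge0$. Consequently,
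\begin{equation}\label{logav}
\int_0^\infty(\psi-\varphi)(x/R)\,\frac{dR}R\le1 .
\end{equation}
For $R\ge8$, let $A(x)=\psi(x/R)\,x$, and let $P(x)$ be the orthogonal projection onto $x^\perp$. Then $|A|\le2R$, $|\nabla\dv A|\le C_\epsilon/R$ and
\[
\partial_jA_k=\varphi\,\delta_{jk}+(\psi-\varphi)P_{jk},
\]
where $\varphi$ and $\psi$ are evaluated at $x/R$.

Set $J=2\operatorname{Im}\langle\Phi,\nabla\Phi\rangle_{\ell^2}$ and $\sigma_{jk}=\operatorname{Re}\langle\partial_j\Phi,\partial_k\Phi\rangle_{\ell^2}$. With summation over repeated indices, the local conservation laws are
\[
\partial_t\rho=-\dv J,\qquad\partial_tJ_k=-4\partial_j\sigma_{jk}+\partial_k\Delta\rho+\partial_k(\rho^2).
\]
They hold in the sense of distributions for $H^1$-solutions, by the usual regularization. The quantity
\[
M_R(t)=\iint\rho(x')\,A(x-x')\cdot J(x)\,dx\,dx'
\]
satisfies $|M_R|\lesssim R$ and
\begin{align}
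M_R'={}&\iint\partial_jA_k\,\big[4\rho(x')\sigma_{jk}(x)-J_j(x')J_k(x)\big]-\iint(\dv A)\,\rho(x')\rho(x)^2\label{Mid}\\
&+\iint\rho(x')\,\nabla\dv A\cdot\nabla\rho(x).\notag
\end{align}
Here and below, the derivatives of $A$ and the matrix $P$ are evaluated at $x-x'$, and the functions $\varphi,\varphi_1,\psi$ at $(x-x')/R$. The last integral is $O(C_\epsilon/R)$, since $\|\nabla\rho\|_{L^1}\lesssim1$.

\medskip\noindent\textbf{Step 2. A lower bound.}
By the Cauchy--Schwarz inequality,
\[
P_{jk}J_j(x')J_k(x)\le2\rho(x')P_{jk}\sigma_{jk}(x)+2\rho(x)P_{jk}\sigma_{jk}(x').
\]
By symmetry in $x$ and $x'$, the term $(\psi-\varphi)P_{jk}$ therefore makes a non-negative contribution to the first integral in \eqref{Mid}.

To treat the term $\varphi\,\delta_{jk}$, put $\chi_z=\chi((\cdot-z)/R)$ and $m_z=\int\chi_z^2\rho$. Since $\varphi((x-x')/R)=|B_R|^{-1}\int\chi_z^2(x)\chi_z^2(x')\,dz$, its contribution is
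\[
\frac1{|B_R|}\int\Big[4m_z\int\chi_z^2|\nabla\Phi|^2-\Big|\int\chi_z^2J\Big|^2\Big]dz=\frac1{|B_R|}\int4m_zT_z\,dz .
\]
Here
\[
T_z=\min_{\xi\in\R^3}\int\chi_z^2|\nabla(e^{-i\xi\cdot x}\Phi)|^2\le T(\gamma(t)).
\]
For a minimizing $\xi$, let $\tilde\gamma=\chi_ze^{-i\xi\cdot x}\gamma(t)e^{i\xi\cdot x}\chi_z$. This operator belongs to $\D$ and has density $\chi_z^2\rho$, and
\[
T(\tilde\gamma)=T_z-\int\chi_z(\Delta\chi_z)\rho=T_z+O(C_\epsilon R^{-2}).
\]
If $R$ is large depending on $\epsilon$, then \eqref{coer} applies and gives
\[
4T_z\ge(3+3\delta)\int\chi_z^4\rho^2-C_\epsilon R^{-2}.
\]
We multiply by $m_z/|B_R|$ and integrate in $z$. It follows that the first integral in \eqref{Mid} is at least
\[
(3+3\delta)\iint\varphi_1\,\rho(x')\rho(x)^2-C_\epsilon R^{-2}.
\]
Now $\dv A=3\varphi_1+3(\varphi-\varphi_1)+2(\psi-\varphi)$. Writing $Z(t)=\iint_{|x-x'|\le2}\rho(x')\rho(x)^2$, we arrive at
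\[
\frac{3\delta}8Z\le M_R'+C\epsilon+\frac{C_\epsilon}R+2\iint(\psi-\varphi)\,\rho(x')\rho(x)^2 .
\]

\medskip\noindent\textbf{Step 3. Averaging.}
We average over $t\in[t_0,t_0+L]$, and over $R\in[R_0,R_0e^{1/\epsilon}]$ with the probability measure $\epsilon\,dR/R$. By \eqref{logav},
\[
\frac1L\int_{t_0}^{t_0+L}Z\,dt\lesssim\frac{R_0e^{1/\epsilon}}L+\epsilon+\frac{C_\epsilon}{R_0}.
\]
Letting $L\to\infty$, then $R_0\to\infty$, and then $\epsilon\to0$, we see that these averages tend to zero uniformly in $t_0$.

On a unit cube $\mathcal C$, we have $(\int_{\mathcal C}\rho^2)^2\le\int_{\mathcal C}\rho\int_{\mathcal C}\rho^3\lesssim\int_{\mathcal C}\rho$, and so $(\int_{\mathcal C}\rho^2)^3\lesssim Z$. Tiling $\R^3$ by such cubes and using the Sobolev inequality on each, we get
\[
y^4\lesssim\sup_{\mathcal C}\Big(\int_{\mathcal C}\rho^2\Big)^{1/2}\sum_{\mathcal C}\|\Phi\|_{H^1(\mathcal C)}^2\lesssim Z^{1/6}.
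\]
The lemma follows from Jensen's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
The dispersive and non-endpoint Strichartz estimates hold for $\ell^2$-valued functions, with the same proofs as in the scalar case. By time reversal, it suffices to consider $t\to+\infty$.

We first show that $y(t)\to0$. For $t\ge L$, we split Duhamel's formula as
\[
\Phi(t)=e^{it\Delta}\Phi(0)+\Psi+i\int_{t-L}^te^{i(t-\tau)\Delta}(\rho\Phi)(\tau)\,d\tau,
\]
where
\[
\Psi=i\int_0^{t-L}e^{i(t-\tau)\Delta}(\rho\Phi)(\tau)\,d\tau=e^{iL\Delta}\Phi(t-L)-e^{it\Delta}\Phi(0).
\]
The first expression for $\Psi$ and the bound $\|\rho\Phi\|_{L^1}\lesssim1$ give $\|\Psi\|_{L^\infty}\lesssim L^{-1/2}$. The second gives $\|\Psi\|_{L^2}\lesssim1$. Using the $L^{4/3}\to L^4$ dispersive estimate for the integral over $[t-L,t]$, we obtain
\begin{equation}\label{boot}
y(t)\le\|e^{it\Delta}\Phi(0)\|_{L^4}+C_0L^{-1/4}+C_0L^{1/4}\sup_{[t-L,t]}y^3 .
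\end{equation}
The first term on the right tends to zero as $t\to\infty$, by density and the dispersive estimate.

Let $0<\eta<(128C_0^2)^{-1}$ and $L=(4C_0/\eta)^4$. The function $y$ is uniformly continuous, because $\Phi$ is bounded in $H^1$ and $\partial_t\Phi$ is bounded in $H^{-1}$. Hence Lemma \ref{mor} provides arbitrarily large $t_0$ such that $y\le\eta$ on $[t_0-L,t_0]$. We choose one for which also $\|e^{it\Delta}\Phi(0)\|_{L^4}\le\eta/4$ for all $t\ge t_0$. If there were a first time $t>t_0$ with $y(t)=2\eta$, then \eqref{boot} would give $y(t)\le\frac12\eta+32C_0^2\eta^2<\eta$. Thus $y<2\eta$ on $[t_0,\infty)$.

Next, let $X(t)=\|\Phi\|_{L^{8/3}([t_0,t];W^{1,4})}$, which is finite and continuous in $t$. On $[t_0,t]$, H\"older's inequality gives
\[
\|\rho\Phi\|_{L^{8/5}_tW^{1,4/3}_x}\lesssim\|\Phi\|_{L^8_tL^4_x}^2X\lesssim\eta^{4/3}X^{5/3}.
\]
By the Strichartz estimates, $X\lesssim1+\eta^{4/3}X^{5/3}$. For small $\eta$, a continuity argument shows that $X$ is bounded. So $\rho\Phi\in L^{8/5}([t_0,\infty);W^{1,4/3})$, and $e^{-it\Delta}\Phi(t)$ converges in $H^1$ to some $\{\phi_j^+\}$. Set $\gamma_+=\sum|\phi_j^+\rangle\langle\phi_j^+|$. Part (1) now follows from
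\[
\Big\|\sum\big(|f_j\rangle\langle f_j|-|g_j\rangle\langle g_j|\big)\Big\|_{\fH^1}\le\|\{f_j-g_j\}\|_{H^1}\big(\|\{f_j\}\|_{H^1}+\|\{g_j\}\|_{H^1}\big).
\]

For part (2), Theorem \ref{main1} shows that $\Q$ belongs to $\fH^1$, has finite variance, and commutes with $-\Delta-\rho_\Q$. Its dilation is a projection with kinetic energy $\lambda^2T_*$ and energy $(\frac12\lambda^2-\frac13\lambda^3)T_*$. This energy is less than $\E(\Q)$ when $\lambda\ne1$. We conclude by part (1) if $\lambda<1$, and by Theorem \ref{HKYthm} (2) if $\lambda>1$. \qed

\begin{thebibliography}{99}
\bibitem{AH} B. Ammann and E. Humbert, \emph{The second Yamabe invariant}, J. Funct. Anal. 235 (2006), 377--412.
\bibitem{CGHY} X. Cheng, Z. Guo, G. Hwang and H. Yoon, \emph{Global well-posedness and scattering of the two dimensional cubic focusing nonlinear Schr\"odinger system}, arXiv:2202.10757.
\bibitem{DM} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the non-radial focusing NLS}, Math. Res. Lett. 25 (2018), 1805--1825.
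\bibitem{DHR} T. Duyckaerts, J. Holmer and S. Roudenko, \emph{Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation}, Math. Res. Lett. 15 (2008), 1233--1250.
\bibitem{FGL1} R. L. Frank, D. Gontier and M. Lewin, \emph{The nonlinear Schr\"odinger equation for orthonormal functions II: Application to Lieb--Thirring inequalities}, Comm. Math. Phys. 384 (2021), 1783--1828; arXiv:2002.04964.
\bibitem{FGL2} R. L. Frank, D. Gontier and M. Lewin, \emph{Optimizers for the finite-rank Lieb--Thirring inequality}, arXiv:2109.05984.
\bibitem{FLW} R. L. Frank, A. Laptev and T. Weidl, \emph{Schr\"odinger Operators: Eigenvalues and Lieb--Thirring Inequalities}, Cambridge University Press, 2023.
\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. Math. Suppl. Stud. 7A (1981), 369--402.
\bibitem{GV} J. Ginibre and G. Velo, \emph{Scattering theory in the energy space for a class of nonlinear Schr\"odinger equations}, J. Math. Pures Appl. 64 (1985), 363--401.
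\bibitem{GGM} V. Glaser, H. Grosse and A. Martin, \emph{Bounds on the number of eigenvalues of the Schr\"odinger operator}, Comm. Math. Phys. 59 (1978), 197--212.
\bibitem{HKY} Y. Hong, S. Kwon and H. Yoon, \emph{Global existence versus finite time blowup dichotomy for the system of nonlinear Schr\"odinger equations}, J. Math. Pures Appl. 125 (2019), 283--320; arXiv:1712.06811.
\bibitem{Ke} J. B. Keller, \emph{Lower bounds and isoperimetric inequalities for eigenvalues of the Schr\"odinger equation}, J. Math. Phys. 2 (1961), 262--266.
\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.
\bibitem{Li} E. H. Lieb, \emph{The number of bound states of one-body Schr\"odinger operators and the Weyl problem}, Proc. Sympos. Pure Math. 36 (1980), 241--252.
\bibitem{LT} E. H. Lieb and W. Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, in: Studies in Mathematical Physics, Princeton University Press, 1976, 269--303.
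\bibitem{LS} J. E. Lin and W. A. Strauss, \emph{Decay and scattering of solutions of a nonlinear Schr\"odinger equation}, J. Funct. Anal. 30 (1978), 245--263.
\bibitem{MT} S. Masaki and R. Tsukuda, \emph{Scattering below ground states for a class of systems of nonlinear Schr\"odinger equations}, arXiv:2303.12351.
\bibitem{OAI} OpenAI, \emph{Sharp one-dimensional Lieb--Thirring constants}, preprint, September 2026, github.com/openai/math.
\bibitem{RS} L. Read and M. R. Schulz, \emph{The sharp one-dimensional Lieb--Thirring inequality for the sum of eigenvalues}, arXiv:2609.10478.
\bibitem{Si} B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. 7 (1982), 447--526.
\bibitem{Ta} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. 110 (1976), 353--372.
\end{thebibliography}

\end{document}
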